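\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\bs}{\backslash}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
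\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Ext-vanishing and freeness for long tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive $p$-adic group whose adjoint group is simple and isotropic. We prove that there is an integer $n(G)$ such that the tensor product of any $n\geq n(G)$ infinite-dimensional irreducible smooth representations of $G$ is a direct sum of countably many copies of the regular representation with the appropriate central character. In particular it is projective, and every irreducible representation with this central character is a quotient of it. The factors need not be unitary or generic, and $n(G)$ does not depend on their depths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $F$ be a finite extension of $\BQ_p$, and let $G$ be the group of $F$-points of a connected reductive group, with center $Z$. For a smooth character $\omega$ of $Z$, write $\Rep(G,\omega)$ for the category of smooth complex representations of $G$ on which $Z$ acts by $\omega$. Its basic projective object is the regular representation
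\[R_\omega=\ind_Z^G\,\omega,\]
where $\ind$ denotes compact induction.

Given irreducible representations $\pi_1,\dots,\pi_n$ of $G$, the tensor product $\pi_1\otimes\cdots\otimes\pi_n$ is the restriction of an irreducible representation of $G^n$ to the diagonal. Describing it is therefore a branching problem. Restrictions of smooth representations are rarely semisimple, and Prasad \cite{Pra18} proposed to study them through all of their Ext-groups. Two central problems of this program are to decide when the higher Ext-groups vanish and when the restriction is projective.

For the pair $(\GL_{m+1},\GL_m)$, Chan--Savin \cite{CS21} proved Ext-vanishing for generic representations, and Chan \cite{Cha21} classified the projective restrictions. Chen \cite{Che23} proved Ext-vanishing for tempered representations of the Gan--Gross--Prasad pairs. Without such hypotheses the higher Ext-groups are often nonzero; see \cite{CQ26}. Less is known for tensor products. They are projective as soon as one factor is supercuspidal. For $\GL_2$, trilinear forms were determined by Prasad \cite{Pra90} and the corresponding higher Ext-groups by Cai--Fan \cite{CF}.

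We consider the following two questions for a general group and arbitrary factors.

\medskip\noindent{\bf Q1:} Is $\pi_1\otimes\cdots\otimes\pi_n$ projective once $n$ is large in terms of $G$ alone?

\medskip\noindent{\bf Q2:} If so, which projective representation is it? In particular, what are its irreducible quotients and subrepresentations?

\medskip

There are analogues in two neighboring theories. For a finite simple group of Lie type, Liebeck--Shalev--Tiep \cite{LST} bound, in terms of the rank, the number of tensor powers of a nontrivial irreducible representation that are needed to reach all irreducible representations. For a simple group of rank at least two over a local field, the uniform decay of matrix coefficients implies that the Hilbert tensor product of a fixed number of infinite-dimensional irreducible unitary representations embeds in a multiple of $L^2(G)$ (Cowling \cite{Cow79}, Oh \cite{Oh02}). Estimates of this kind cannot answer (Q1). The matrix coefficients of a non-unitary representation may grow exponentially, and then each new factor makes the growth worse.

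Our method uses subrepresentations in place of estimates. The principle that the subrepresentations of a restriction control its higher Ext-groups comes from the duality of Schneider--Stuhler \cite{SS97}, as applied in \cite{Pra18,NP20}. For tensor products it has the following elementary form. Call a representation \emph{torsionless} if it embeds in a projective representation.

\begin{lem}\label{syzygy}
Let $G$ be semisimple of split rank $r$. A tensor product of $r$ torsionless representations of $G$ is projective.
\end{lem}
\begin{proof}
The tensor product of a projective representation with any smooth representation is projective (Lemma \ref{proj}). Hence the projective dimension satisfies $\pd(C\otimes W)\leq\pd(W)$ for all $C$ and $W$. Let $0\to V\to P\to C\to0$ be exact with $P$ projective. The exact sequence
\[0\to V\otimes W\to P\otimes W\to C\otimes W\to0\]
shows that $\pd(V\otimes W)\leq\max(\pd(W)-1,0)$. Apply this $r$ times, starting from the trivial representation. The chain complex of the Bruhat--Tits building shows that the latter has projective dimension at most $r$.
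\end{proof}

We now state the results. Let $G_1,\dots,G_m$ be the $F$-simple factors of the simply connected cover of the derived group of $G$. For the rest of the introduction we assume:

\medskip\noindent{\bf (I).} \emph{One has $m\geq1$, and every $G_j$ is isotropic over $F$.}

\medskip\noindent
An irreducible representation of $G$ is called \emph{nowhere trivial} if no $G_j$ acts trivially on it. When $m=1$, this just means that it is infinite-dimensional.

\subsection{Projectivity}

Our first theorem answers (Q1).

\begin{thm}\label{thmA}
There is an integer $n_0(G)$ with the following property. Let $n\geq n_0(G)$, let $\pi_1,\dots,\pi_n$ be nowhere trivial irreducible representations of $G$, and let $\omega$ be the product of their central characters. Then $\pi_1\otimes\cdots\otimes\pi_n$ is projective in $\Rep(G,\omega)$. Equivalently,
\[\Ext^i_{\Rep(G,\omega)}(\pi_1\otimes\cdots\otimes\pi_n,\tau)=0\qquad\text{for all }i>0\text{ and all }\tau\in\Rep(G,\omega).\]
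\end{thm}

The essential case is that of a simple simply connected group. By Lemma \ref{syzygy}, it is then enough to show that a product $\Pi$ of a fixed number of factors is torsionless. This is done in three steps.
\begin{enumerate}
\item A nonzero exponential polynomial on $(F^\times)^n$, with boundedly many terms in each variable, cannot vanish on a diagonal hypersurface $\sum a_it_i^k=0$ when $n$ is large (Proposition \ref{hypersurface}). The bound on $n$ is independent of the characters that occur. This is the source of the uniformity in our theorems.
\item Let $Q=MN$ be a maximal parabolic subgroup. A central element of $M$ that contracts $N$ has no eigenvector in the Jacquet module $\Pi_N$ (Proposition \ref{noeigen}). An eigenvector would give a multilinear form with a strong vanishing property. We integrate this form along a central series of $N$, one line at a time, and (1) shows that it stays nonzero. This contradicts the vanishing property.
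\item On each Bernstein component of $\Pi$, step (2) gives an element of the Bernstein center that acts injectively and whose image consists of vectors with compactly supported matrix coefficients. So $\Pi$ is torsionless (Proposition \ref{torsionless}).
\end{enumerate}
In (2) we group the variables into blocks and treat each block as a new variable. This device is borrowed from Brauer's work on systems of homogeneous equations \cite{Bra45}.

\subsection{Freeness}

Our second theorem answers (Q2). A long tensor product remembers nothing about its factors except the product of their central characters.

\begin{thm}\label{thmB}
There is an integer $n(G)$ such that, for all $n\geq n(G)$ and all nowhere trivial irreducible representations $\pi_1,\dots,\pi_n$ of $G$,
\[\pi_1\otimes\cdots\otimes\pi_n\;\cong\;R_\omega^{\oplus\BN},\]
where $\omega$ is the product of the central characters of the $\pi_i$.
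\end{thm}

\begin{cor}\label{branching}
Let $\Pi=\pi_1\otimes\cdots\otimes\pi_n$ be as in Theorem \ref{thmB}, and let $\tau\in\Rep(G,\omega)$ be irreducible.
\begin{enumerate}[(i)]
\item The space $\Hom_G(\Pi,\tau)$ is infinite-dimensional. In particular, $\pi_1\times\cdots\times\pi_n$ carries a nonzero invariant multilinear form if and only if $\omega=1$.
\item One has $\Hom_G(\tau,\Pi)\neq0$ if and only if $\tau$ is supercuspidal.
\end{enumerate}
\end{cor}
\begin{proof}
Every irreducible object of $\Rep(G,\omega)$ is a quotient of $R_\omega$. It embeds in $R_\omega$ exactly when its matrix coefficients are compactly supported modulo $Z$.
\end{proof}

\begin{remark}
\begin{itemize}
\item The theorems concern the algebraic tensor product. For any $n$, the $n$-th Hilbert tensor power of a complementary series of $\PGL_2(F)$ close to the trivial representation is not tempered. Theorem \ref{thmB} also has no analogue for $\SL_2(\BR)$, where tensor products of holomorphic discrete series remain holomorphic. Step (1) fails over $\BR$ because sums of squares are anisotropic.
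\item The number of factors must grow with the rank. Let $G=\GL_m(F)$ and let the $\pi_i$ be induced from characters of the stabilizer of a line. Any $n<m$ lines lie in a hyperplane, so their stabilizer contains the unipotent radical of a proper parabolic subgroup. By Mackey theory \cite[\S6]{BZ76}, the tensor product then has no supercuspidal quotient. Thus $n(\GL_m(F))\geq m$.
\item The constants given by the proof depend on $F$ and are very large. We do not determine their optimal values. The assumption that $F$ has characteristic zero is used in several places.
\end{itemize}
\end{remark}

\subsection{Notations}

Let $\CO$ be the ring of integers of $F$, let $\varpi$ be a uniformizer, and normalize $\val$ by $\val(\varpi)=1$. Fix a nontrivial additive character $\psi$ of $F$, and put $A=F^\times$. An algebraic group over $F$ and its group of $F$-points are denoted by the same letter.

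All representations are smooth and complex, and $\pi^\vee$ is the smooth dual of $\pi$. A group acts diagonally on a tensor product unless we say otherwise. For a compact group $K$, we write $e_K$ for the average over $K$. Haar measures on compact groups have total mass one.

Let $N$ be a unipotent group acting on $V$. We write $V(N)$ for the span of the vectors $xv-v$ with $x\in N$ and $v\in V$, and we put $V_N=V/V(N)$. Recall that every compact subset of $N$ lies in a compact open subgroup, that $V(N)$ is the union of the kernels of the $e_{N_0}$ for $N_0\subset N$ compact open, and that $V\mapsto V_N$ is exact. Normalized parabolic induction is denoted by $I_P^G$.

\section{Preliminaries}

We first collect some standard facts on projective representations. In the next lemma, $(H,Z)$ is either a reductive group and its center, or a unipotent group and its trivial subgroup. We define $\Rep(H,\omega)$ and $R_\omega$ as above.

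\begin{lem}\label{proj}
\begin{enumerate}[(i)]
\item $R_\omega$ is projective in $\Rep(H,\omega)$, and every cyclic object is a quotient of it.
\item For $W\in\Rep(H,\omega')$ one has $R_\omega\otimes W\cong R_{\omega\omega'}^{\oplus\dim W}$. If $P\in\Rep(H,\omega)$ is projective, then so is $P\otimes W\in\Rep(H,\omega\omega')$.
\item A projective object restricts to a projective representation of any unipotent subgroup $N\subset H$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K$ be a compact open subgroup. The category $\Rep(ZK,\omega)$ is semisimple and $R_\omega=\ind_{ZK}^H\ind_Z^{ZK}\omega$, so $R_\omega$ is projective. For a vector $v$ in an object of $\Rep(H,\omega)$, the map $f\mapsto\int_{Z\bs H}f(g)\,g^{-1}v\,dg$ is equivariant and has $v$ in its image. This proves (i), and shows that the projective objects are the summands of direct sums of copies of $R_\omega$. Item (ii) now follows from the projection formula $(\ind_Z^H\omega)\otimes W\cong\ind_Z^H(\omega\otimes W)$. For (iii), Mackey's formula writes $R_\omega|_N$ as a direct sum of representations compactly induced from the compact open subgroups $N\cap gZKg^{-1}$.
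\end{proof}

If $G$ is semisimple, its center is finite, so an object of $\Rep(G,\omega)$ is projective there exactly when it is projective in the category $\Rep(G)$ of all smooth representations. We need the following part of Bernstein's theory.

\begin{thm}[\cite{BD84,BZ77}, {\cite[Chapter VI]{Ren10}}]\label{Bernstein}
Let $G$ be semisimple.
\begin{enumerate}[(i)]
\item Subrepresentations of finitely generated representations are finitely generated.
\item $\Rep(G)$ is the product of its blocks $\Rep(G)_\fs$. The center $\fz_\fs$ of a block is a Noetherian domain, and the projective objects of the block are torsion-free over $\fz_\fs$.
\item Let $Q=MN$ be a parabolic subgroup, and let $\beta$ belong to the group algebra of the center of $M$. There is a monic polynomial $f\in\fz_\fs[X]$ such that $f(\beta)V_N=0$ for all $V\in\Rep(G)_\fs$.
\item The lengths of the Jacquet modules of the irreducible representations of $G$ are bounded.
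\end{enumerate}
\end{thm}

We recall how the last assertion of (ii) and item (iii) follow from the usual formulation. Let $\fs=[L,\sigma]$, let $L^1\subset L$ be the subgroup generated by the compact subgroups, and put $B=\BC[L/L^1]$. Then $P_\fs=I_P^G(\sigma\otimes B)$ is a finitely generated projective generator of the block. The center acts on it through a finite injective map $\fz_\fs\to B$, and $P_\fs$ is torsion-free over $B$. This gives the assertion in (ii). The $M$-module $(P_\fs)_N$ is finitely generated. By the geometric lemma, its invariants under any compact open subgroup form a finite $B$-module. So $\beta$ acts on it by an endomorphism integral over $\fz_\fs$, which gives (iii).

\begin{lem}\label{separated}
Let $G$ be semisimple and let $V\in\Rep(G)$ have countable dimension. If the $G$-maps $V\to C_c^\infty(G)$ have no common kernel, then $V$ is torsionless.
\end{lem}
\begin{proof}
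Let $G$ act on $R=C_c^\infty(G)$ by right translation. Left translation makes $\Hom_G(V,R)$ into a $G$-module. Write $V$ as the union of finitely generated subrepresentations $0=V_0\subset V_1\subset\cdots$, and let $H_j\subset\Hom_G(V,R)$ consist of the maps vanishing on $V_j$. Evaluation at generators of $V_{j+1}$ embeds $H_j/H_{j+1}$ in a finite sum of copies of $C_c^\infty(G/K)$, for some compact open subgroup $K$. By Theorem \ref{Bernstein}(i), there is a finite set $\Phi_j\subset H_j$ that generates $H_j$ modulo $H_{j+1}$.

A vector $v\in V_j$ is killed by $\Phi_l$ for all $l\geq j$. So the maps in $\bigcup_l\Phi_l$ define a map from $V$ to a direct sum of copies of $R$. If $v$ is in its kernel, then $v$ is killed by $\Phi_0,\dots,\Phi_{j-1}$ and by $H_j$, hence by $H_0$. Thus $v=0$.
\end{proof}

\section{Exponential polynomials on diagonal hypersurfaces}

\begin{defn}
An ideal $\fa\subset\BC[A]$ has \emph{degree at most $d$} if it has codimension at most $d$ and contains $t-1$ for all $t$ in some open subgroup of $A$. A function on $A^n$ has \emph{degree at most $d$} if, for each $i$, it is annihilated by an ideal $\fa_i$ of degree at most $d$ acting by translations in the $i$-th variable.
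\end{defn}

Let $\fa$ have degree at most $d$. The functions $f$ on $A$ that are annihilated by $\fa$ have two properties.
\begin{enumerate}[(A)]
\item If $f(\varpi^lt)=0$ for $d$ consecutive integers $l$, then $f(\varpi^lt)=0$ for all $l$. Indeed, the minimal polynomial of $\varpi$ in $\BC[A]/\fa$ has degree at most $d$ and nonzero constant term.
\item There is a set $X(\fa)$ of at most $d$ smooth characters of $\CO^\times$ whose span contains every $f|_{\CO^\times}$. Indeed, the image of $\BC[\CO^\times]$ in $\BC[A]/\fa$ is a quotient of the group algebra of a finite abelian group.
\end{enumerate}
The conductors of these characters are not bounded in terms of $d$. We deal with this by the following lemma, whose proof is the usual count of Hilbert cubes from additive combinatorics.

\begin{lem}\label{zeros}
Let $\Gamma$ be a profinite abelian group. Let $\chi_0,\dots,\chi_s$ be smooth characters of $\Gamma$, with $s<d$, such that $\chi_i/\chi_j$ has order at least $B$ whenever $i\neq j$. Then the zero set of a nonzero linear combination $f=\sum c_j\chi_j$ has measure at most $(d/B)^{2^{-d}}$.
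\end{lem}
\begin{proof}
For an open and closed subset $E\subset\Gamma$, let $\delta_s(E)$ be the measure of the set of $(x,y_1,\dots,y_s)\in\Gamma^{s+1}$ such that all $2^s$ points $x\prod_{j\in J}y_j$, $J\subset\{1,\dots,s\}$, lie in $E$. We have $\delta_s(E)=\int\delta_{s-1}(E\cap y^{-1}E)\,dy$ and $\int|E\cap y^{-1}E|\,dy=|E|^2$. Induction and Jensen's inequality give $\delta_s(E)\geq|E|^{2^s}$.

Assume that $c_0\neq0$, and let $E$ be the zero set of $f$. Take a tuple counted by $\delta_s(E)$, and let $T_y$ denote translation by $y$. Then
\[0=\Big(\prod_{j=1}^s\big(T_{y_j}-\chi_j(y_j)\big)f\Big)(x)=c_0\,\chi_0(x)\prod_{j=1}^s\big(\chi_0(y_j)-\chi_j(y_j)\big).\]
So some $y_j$ lies in the kernel of $\chi_0/\chi_j$. Hence $|E|^{2^d}\leq\delta_s(E)\leq d/B$.
\end{proof}

\begin{prop}\label{hypersurface}
For all $k,d\geq1$ there is an integer $b(k,d)$, depending also on $F$, with the following property. Let $n\geq b(k,d)$, let $a_1,\dots,a_n\in F^\times$, and let $\varphi\neq0$ be a function on $A^n$ of degree at most $d$. Then there is a point $t\in A^n$ such that
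\[a_1t_1^k+\cdots+a_nt_n^k=0\qquad\text{and}\qquad\varphi(t)\neq0.\]
\end{prop}
\begin{proof}
\emph{The constants.} For $\nu\geq2$, the logarithm identifies $1+p^\nu\CO$ with $p^\nu\CO$. So, for every $l\geq1$, the $l$-th power map is an isomorphism from $1+p^\nu\CO$ onto $1+lp^\nu\CO$. Define integers $2=\nu_0<\nu_1<\cdots<\nu_{d^2+1}$ recursively. Given $\nu_j$, put
\[\Gamma_j=1+p^{\nu_j}\CO,\qquad\kappa_j=kp^{\nu_j},\qquad m_j=1+d(\kappa_j-1),\]
and choose $\nu_{j+1}$ so large that
\[\epsilon_j:=\big(d\,p^{\nu_j-\nu_{j+1}}\big)^{2^{-d}}<\frac1{m_j+d}.\]
The group of $k$-th powers in $\Gamma_j$ is $1+\kappa_j\CO$. Let $q_j$ be the number of its cosets in $\{x\in F^\times:0\leq\val(x)<kd\}$. We take $b(k,d)=\sum_{j=0}^{d^2}m_jq_j$.

Suppose, for a contradiction, that $\varphi$ vanishes on the hypersurface.

\smallskip\emph{Partial sums.} We claim that
\begin{equation}\label{partial}
\varphi(t)=0\quad\text{whenever }\sum_{i\in I}a_it_i^k=0\text{ for some nonempty }I\subset\{1,\dots,n\}.
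\end{equation}
Fix the coordinates in $I$ and pick $i_0\in I$. The function $\varphi$ is invariant under an open subgroup $A_0\subset A$ acting on the $i_0$-th variable, and the $k$-th powers of $A_0$ form an open subgroup. If the coordinates outside $I$ are small enough, we can therefore multiply $t_{i_0}$ by an element of $A_0$ so as to make the full sum zero. Thus $\varphi(t)=0$ whenever the coordinates outside $I$ are small. Property (A), applied to one variable at a time, gives \eqref{partial}.

\smallskip\emph{A choice of variables.} By (A), there is a point $t^0$ with $\varphi(t^0)\neq0$ and $0\leq\val(a_i(t_i^0)^k)<kd$ for all $i$. After translating $\varphi$ and changing the $a_i$ accordingly, we may assume that $t^0=(1,\dots,1)$.

Let $X_i=X(\fa_i)$. There are at most $d^2$ ratios of elements of $X_i$. Each ratio is nontrivial on $\Gamma_j$ and trivial on $\Gamma_{j+1}$ for at most one $j$. So there is an index $j=j(i)\in\{0,\dots,d^2\}$ such that every ratio that is nontrivial on $\Gamma_j$ is also nontrivial on $\Gamma_{j+1}$. The restriction of such a ratio to $\Gamma_j$ has order greater than $p^{\nu_{j+1}-\nu_j}$. Let $\mathcal F_i$ be the span of the restrictions to $\Gamma_{j(i)}$ of the characters in $X_i$. By Lemma \ref{zeros},
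\begin{equation}\label{small}
\text{a nonzero element of }\mathcal F_i\text{ vanishes on a set of measure at most }\epsilon_{j(i)}.
\end{equation}

By the choice of $b(k,d)$, there is a $j$ for which $m_j$ of the indices $i$ have $j(i)=j$ and have their $a_i$ in a single coset of $1+\kappa_j\CO$. Drop the subscript $j$ from $\Gamma_j$, $\kappa_j$, $m_j$ and $\epsilon_j$, and assume that these indices are $1,\dots,m$. Define a function on $\Gamma^m$ by
\[\varphi_0(t_1,\dots,t_m)=\varphi(t_1,\dots,t_m,1,\dots,1).\]
It is nonzero at the identity, and it belongs to $\mathcal F_i$ as a function of $t_i$.

\smallskip\emph{A random point.} Partition $\{2,\dots,m\}$ into sets $I_1,\dots,I_d$ of size $\kappa-1$. Choose $t'=(t_2,\dots,t_m)\in\Gamma^{m-1}$ uniformly at random. The elements $a_it_i^k/a_1$ are independent and uniformly distributed on $1+\kappa\CO$, where the additive and multiplicative Haar measures agree. Hence the $d$ elements
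\[-\sum_{i\in I_h}a_it_i^k/a_1,\qquad h=1,\dots,d,\]
are independent and uniformly distributed on $1-\kappa+\kappa\CO=1+\kappa\CO$. Let $x_1,\dots,x_d\in\Gamma$ be their $k$-th roots. These are independent and uniformly distributed on $\Gamma$. By \eqref{partial},
\begin{equation}\label{vanish}
\varphi_0(x_h,t')=0\qquad(h=1,\dots,d).
\end{equation}

By \eqref{small} and Fubini's theorem, $\varphi_0(1,t')=0$ with probability at most $(m-1)\epsilon$. Next, consider the subspace of $\mathcal F_1$ consisting of the functions that vanish at $x_1,\dots,x_{h-1}$. If it is nonzero, then by \eqref{small} the further condition of vanishing at $x_h$ lowers its dimension, except with probability at most $\epsilon$. As $\dim\mathcal F_1\leq d$, the probability that some nonzero element of $\mathcal F_1$ vanishes at all the $x_h$ is at most $d\epsilon$.

Since $(m+d)\epsilon<1$, some $t'$ avoids both events. For this $t'$, the function $\varphi_0(\cdot,t')$ is a nonzero element of $\mathcal F_1$, so it does not vanish at all the $x_h$. This contradicts \eqref{vanish}.
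\end{proof}

\section{Multilinear forms and unipotent groups}

A \emph{graded unipotent group} is a unipotent $F$-group $N$ with an action of $\mathbb G_m$ whose weights on the Lie algebra are positive. We then form $N\rtimes A$. Conjugation by $\varpi$ contracts $N$. If $N\neq1$, a line in the highest weight space exponentiates to a central subgroup $Y\cong F$ with
\[tyt^{-1}=t^ky\qquad(t\in A,\ y\in Y)\]
for some $k\geq1$. We call $Y$ a \emph{central line of weight $k$}. The quotient $N/Y$ is again a graded unipotent group.

Let $V_1,\dots,V_n$ be representations of $N\rtimes A$. A \emph{form} is a linear form $w$ on $V_1\otimes\cdots\otimes V_n$. It has \emph{degree at most $d$} if there are ideals $\fa_i\subset\BC[A]$ of degree at most $d$ such that $w$ vanishes on every pure tensor whose $i$-th entry lies in $\fa_iV_i$ for some $i$.

\begin{lem}\label{integrate}
Let $Y$ be a central line of weight $k$, and assume that $V_i=V_i(Y)$ for all $i$. Let $w$ be a form of degree at most $d$.
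\begin{enumerate}[(i)]
\item For every $u\in\bigotimes V_i$, the function $y\mapsto w(yu)$ on $Y^n$ has compact support.
\item If $n\geq b(k,d)$ and $w\neq0$, then the form $u\mapsto\int_Yw(yu)\,dy$ is nonzero. Here $Y$ acts diagonally.
\end{enumerate}
\end{lem}
\begin{proof}
By Fourier transform, $V=\bigotimes V_i$ is a nondegenerate module over $C_c^\infty(F^n)$ with its pointwise product. An element $y\in Y^n$ acts as multiplication by $\xi\mapsto\psi(\sum y_i\xi_i)$. The assumption $V_i=V_i(Y)$ implies that $V=C_c^\infty(A^n)\cdot V$. For $t\in A^n$, $h\in C_c^\infty(F^n)$ and $u\in V$, one has
\begin{equation}\label{dilate}
t(h\cdot u)=h^t\cdot(tu),\qquad\text{where }h^t(\xi)=h(t^k\xi).
\end{equation}

The distribution $h\mapsto w(h\cdot u)$ has compact support contained in $A^n$. Some open subgroup of $A^n$ fixes both $u$ and $w$. By \eqref{dilate}, the distribution is invariant under the $k$-th powers of this subgroup, which again form an open subgroup. It is therefore of the form $\Phi_{w,u}(\xi)\,d^\times\xi$ with $\Phi_{w,u}\in C_c^\infty(A^n)$. Thus
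\[w(yu)=\int_{A^n}\Phi_{w,u}(\xi)\,\psi\Big(\sum y_i\xi_i\Big)\,d^\times\xi,\]
and (i) follows.

By Fourier inversion, the integral in (ii) is a nonzero constant times the integral of $\Phi_{w,u}(\xi)\prod|\xi_i|^{-1}$ over the hyperplane $\sum\xi_i=0$. Suppose that it vanishes for all $u$. Since $\Phi_{w,h\cdot u}=h\,\Phi_{w,u}$, every $\Phi_{w,u}$ then vanishes on this hyperplane. Choose $u\in V$ and $\xi\in A^n$ with $\Phi_{w,u}(\xi)\neq0$, and put
\[\varphi(t)=\Phi_{w\circ t^{-1},\,u}(\xi)=\Phi_{w,\,t^{-1}u}(t^k\xi)\qquad(t\in A^n).\]
The second equality follows from \eqref{dilate}. The first expression shows that $\varphi$ has degree at most $d$ and that $\varphi(1)\neq0$. The second shows that $\varphi(t)=0$ whenever $\sum\xi_it_i^k=0$. This contradicts Proposition \ref{hypersurface}.
\end{proof}

\begin{defn}\label{evanescent}
A form $w$ is \emph{evanescent} if, for every $i$ and every $u_i\in V_i$, there is a compact open subgroup $N_0\subset N$ such that $w(e_{N_0}u)=0$ for all pure tensors $u$ whose $i$-th entry lies in the orbit $Nu_i$.
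\end{defn}

If $N_0$ has this property, then so does every larger compact open subgroup $N_1$. Indeed, $e_{N_1}u=e_{N_0}e_{N_1}u$, and $e_{N_1}u$ is a linear combination of pure tensors of the same kind as $u$.

\begin{lem}\label{operations}
Let $w$ be an evanescent form of degree at most $d$. The following forms are also evanescent of degree at most $d$:
\begin{enumerate}[(i)]
\item the restriction of $w$ to a tensor product of subrepresentations of the $V_i$;
\item the form in $n-1$ variables obtained by fixing the $j$-th entry $u_j\in V_j$, when $n\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
Only the evanescence in (ii) needs proof. Let $i\neq j$ and $u_i\in V_i$, and choose $N_0$ as in Definition \ref{evanescent}. There is an $L\geq0$ such that $N_0$ fixes $\varpi^{-l}u_j$ for all $l\geq L$. In the finite-dimensional algebra $\BC[A]/\fa_j$, the element $\varpi^L$ is a polynomial in $\varpi^{-1}$. Hence $u_j$ is congruent modulo $\fa_jV_j$ to a linear combination $u_j'$ of the vectors $\varpi^{-l}u_j$ with $l\geq L$, and $u_j'$ is fixed by $N_0$. For a pure tensor $u$ in the remaining variables with $i$-th entry in $Nu_i$, we get
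\[w\big((e_{N_0}u)\otimes u_j\big)=w\big((e_{N_0}u)\otimes u_j'\big)=w\big(e_{N_0}(u\otimes u_j')\big)=0.\qedhere\]
\end{proof}

\begin{prop}\label{noevanescent}
For every graded unipotent group $N$ and every $d\geq1$, there is an integer $c(N,d)\geq1$ such that every evanescent form of degree at most $d$ in at least $c(N,d)$ variables is zero.
\end{prop}
\begin{proof}
We use induction on $\dim N$. If $N=1$, an evanescent form is zero by definition. Otherwise, let $Y$ be a central line of weight $k$, and put
\[b=b(k,d),\qquad c'=c(N/Y,d^b),\qquad c(N,d)=(b+1)c'.\]
Suppose that $w\neq0$ is evanescent of degree at most $d$ in $n\geq(b+1)c'$ variables. Let $I\subset\{1,\dots,n\}$ be maximal such that $w$ is nonzero on
\[\bigotimes_{i\in I}V_i(Y)\otimes\bigotimes_{j\notin I}V_j.\]

Assume first that $|I|<bc'$. Fix entries $u_i\in V_i(Y)$, for $i\in I$, so that the form in the remaining variables is nonzero. By maximality of $I$, this form factors through $\bigotimes_{j\notin I}(V_j)_Y$. By Lemma \ref{operations}, it is an evanescent form for $N/Y$. It has degree at most $d\leq d^b$ and more than $c'$ variables. This contradicts the induction hypothesis.

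Assume now that $|I|\geq bc'$. Using both parts of Lemma \ref{operations}, we reduce to the case where $n=bc'$ and $V_i=V_i(Y)$ for all $i$. Partition the variables into blocks $B_1,\dots,B_{c'}$ of size $b$. Let $Y^{c'}$ act on $\bigotimes V_i$, with the $h$-th copy of $Y$ acting diagonally on the block $B_h$. By Lemma \ref{integrate}(i), we may define
\[w'(u)=\int_{Y^{c'}}w(yu)\,dy.\]
This is a form in $c'$ variables on the representations
\[V_h'=\Big(\bigotimes_{i\in B_h}V_i\Big)_Y\]
of $(N/Y)\rtimes A$. We check three properties of $w'$.

First, $w'\neq0$. Integrate over the copies of $Y$ one after another. Integration over the earlier blocks does not affect the degree in the variables of $B_h$. So we can fix the entries outside $B_h$ and apply Lemma \ref{integrate}(ii), which shows that the form stays nonzero at the $h$-th step.

Second, $w'$ has degree at most $d^b$. For $t\in A$ acting diagonally on $B_h$, a change of variables gives $w'(tu)=|t|^k\int w(tyu)\,dy$. So in the $h$-th variable we may use the kernel of the homomorphism
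\[\BC[A]\to\bigotimes_{i\in B_h}\BC[A]/\fa_i,\qquad t\mapsto|t|^k\,t\otimes\cdots\otimes t.\]

Third, $w'$ is evanescent. By the remark after Definition \ref{evanescent}, it suffices to test the image in $V_h'$ of a pure tensor $\bigotimes_{i\in B_h}u_i$. Pick one $i\in B_h$, and choose $N_0$ for $w$ and $u_i$. Let $u\in\bigotimes_{l=1}^nV_l$ be a pure tensor with $i$-th entry in $Nu_i$. Then $yu$ is of the same kind for every $y\in Y^{c'}$. As $Y$ is central in $N$,
\[w'(e_{N_0}u)=\int_{Y^{c'}}w(e_{N_0}\,yu)\,dy=0.\]
So the image of $N_0$ in $N/Y$ has the required property.

These three properties contradict the induction hypothesis.
\end{proof}

A simpler version of the same induction gives the next result, which will be used for Theorem \ref{thmB}.

\begin{prop}\label{coinvariants}
For every graded unipotent group $N$ there is an integer $c_1(N)\geq1$ with the following property. If $V_1,\dots,V_{c_1(N)}$ are nonzero representations of $N\rtimes A$ that are projective over $N$, then $(\bigotimes V_i)_N\neq0$.
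\end{prop}
\begin{proof}
Take $c_1(1)=1$. For $N\neq1$, let $Y$ be a central line of weight $k$, and put $b=b(k,1)$ and $c_1(N)=b\,c_1(N/Y)$. Each $V_i$ embeds in a direct sum of copies of $C_c^\infty(N)$, so $Y$ acts nontrivially on it. Hence, for some $\xi_i\neq0$, there is a nonzero linear form on $V_i$ that transforms under $Y$ by the character $y\mapsto\psi(\xi_iy)$. Using the action of $A$, we may replace $\xi_i$ by $\xi_it_i^k$ for any $t_i\in A$.

Partition the indices into blocks of size $b$. By Proposition \ref{hypersurface} with $\varphi=1$, we can arrange that the $\xi_i$ have sum zero in each block $B$. Then $(\bigotimes_{i\in B}V_i)_Y\neq0$. This representation is projective over $N/Y$, by Lemma \ref{proj}(ii) and because the functor of coinvariants has an exact right adjoint. We conclude by induction.
\end{proof}

\section{The simply connected case}

In this section $G$ is semisimple, simply connected, $F$-simple and isotropic. By the theorems of Tits and Platonov, every proper normal subgroup of $G$ is central \cite[\S7.2]{PR94}.

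Fix a maximal split torus $T$ and a system of simple roots. For each standard maximal parabolic subgroup $Q=MN$, with opposite $\bar Q=M\bar N$, choose a cocharacter $\lambda$ of $T$ that is central in $M$ and has positive weights on $N$. This makes $N$ a graded unipotent group. Put $a=\lambda(\varpi)$.

Let $d$ bound the lengths in Theorem \ref{Bernstein}(iv), and let $c$ be the largest of the finitely many integers $c(N,d)$. Fix nontrivial irreducible representations $\pi_1,\dots,\pi_c$ of $G$, and put
\[\Pi=\pi_1\otimes\cdots\otimes\pi_c,\qquad\Pi'=\pi_1^\vee\otimes\cdots\otimes\pi_c^\vee.\]
These are smooth representations of $G^c$ with a nondegenerate invariant pairing $\langle\cdot,\cdot\rangle$. The Jacquet module $\Pi_N$ is formed with the diagonal action of $N$. It has the much smaller quotient $\Pi_{N^c}=\bigotimes_i(\pi_i)_N$.

\begin{prop}\label{noeigen}
For every standard maximal parabolic subgroup $Q=MN$, the element $a$ has no eigenvector in $\Pi_N$.
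\end{prop}
\begin{proof}
Suppose that $v\in\Pi$ has nonzero image in $\Pi_N$ and that $av-\mu v\in\Pi(N)$. Then $\mu\neq0$. Choose a compact open subgroup $N_0\subset N$ with $aN_0a^{-1}\subset N_0$ and $e_{N_0}(av-\mu v)=0$. Following the construction of Casselman's pairing \cite[\S4]{Cas}, put
\[w(u)=\lim_{l\to+\infty}\mu^{-l}\langle a^lv,u\rangle\qquad(u\in\Pi').\]
The difference of two consecutive terms is $\mu^{-l-1}\langle av-\mu v,a^{-l}u\rangle$. It vanishes as soon as $a^{-l}u$ is fixed by $N_0$. This holds for all large $l$, so the limit exists. It holds for all $l\geq0$ if $u$ is fixed by $N_0$. Therefore $w(e_{N_0}u)=\langle e_{N_0}v,u\rangle$ for all $u$. Since $e_{N_0}v\neq0$, we have $w\neq0$. Moreover $w(a^{-1}u)=\mu\,w(u)$. With $N_l=a^{-l}N_0a^l$, this gives
\begin{equation}\label{average}
w(e_{N_l}u)=\mu^l\,\langle a^{-l}e_{N_0}v,\,u\rangle\qquad(u\in\Pi',\ l\geq0).
\end{equation}

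Any given element of $\bar N^c$ fixes $a^lv$ for large $l$. So $w$ factors through $\bigotimes_i(\pi_i^\vee)_{\bar N}$. The $M$-module $(\pi_i^\vee)_{\bar N}$ has length at most $d$, and $A$ acts on it through the center of $M$. It is the direct sum of its $\CO^\times$-isotypic parts. On a part of length $l$, the element $\varpi$ satisfies a polynomial of degree $l$. So the annihilator of $(\pi_i^\vee)_{\bar N}$ in $\BC[A]$ has degree at most $d$, and $w$ is a form of degree at most $d$.

Let $Z_N$ be the center of $N$, and put $V_i=\pi_i^\vee(Z_N)$. This is a representation of $N\rtimes A$. We claim that $w$ is nonzero on $\bigotimes V_i$. The subgroup generated by $\bar N$ and $Z_N$ is normalized by $\bar Q$ and by $Z_N$. As $\bar Q$ is a maximal proper subgroup of $G$, this subgroup is normal, hence equal to $G$. Since $\pi_i$ is nontrivial, a nonzero $\bar N$-invariant linear form on $\pi_i^\vee$ is therefore not $Z_N$-invariant. In other words, it does not vanish on $V_i$. The claim follows by restricting $w$ in one variable at a time.

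Finally, the restriction of $w$ to $\bigotimes V_i$ is evanescent. A vector $u_i\in V_i$ is killed by $e_{Z_0}$ for some compact open subgroup $Z_0\subset Z_N$, and so is every vector in $Nu_i$. For large $l$, the vector $a^{-l}e_{N_0}v$ is fixed by $Z_0$ acting on the $i$-th factor alone. For such $l$, formula \eqref{average} shows that $w(e_{N_l}u)=0$ for every pure tensor $u$ with $i$-th entry in $Nu_i$.

As $c\geq c(N,d)$, this contradicts Proposition \ref{noevanescent}.
\end{proof}

Define subrepresentations of $\Pi$ by
\[S_Q=\{v\in\Pi:\ gv\in\Pi(N^c)\text{ for all }g\in G\},\qquad S=\bigcap_QS_Q,\]
where $Q$ runs over the standard maximal parabolic subgroups. The proof of the next lemma is the classical argument for supercuspidal representations.

\begin{lem}\label{compact}
For $v\in S$ and $u\in\Pi'$, the function $g\mapsto\langle gv,u\rangle$ on $G$ has compact support. Consequently, the $G$-maps $S\to C_c^\infty(G)$ have no common kernel.
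\end{lem}
\begin{proof}
Let $T^+$ be the set of values at $\varpi$ of the dominant cocharacters of $T$. By the Cartan decomposition, $G=CT^+C$ for some compact set $C$. The sets $Cv$ and $C^{-1}u$ are finite.

Let $\alpha$ be a simple root, and let $Q=MN$ be the corresponding maximal parabolic subgroup. There is a compact open subgroup $J\subset N^c$ such that $e_J$ kills $Cv$. If $t\in T^+$ and $|\alpha(t)|$ is small enough, then $tJt^{-1}$ fixes $C^{-1}u$ pointwise. For such $t$, and for $v'\in Cv$ and $u'\in C^{-1}u$, we get $\langle tv',u'\rangle=\langle te_Jv',u'\rangle=0$. As $\alpha$ varies, this covers all but finitely many $t\in T^+$.
\end{proof}

\begin{prop}\label{torsionless}
The representation $\Pi$ is torsionless.
\end{prop}
\begin{proof}
It suffices to treat the component $V$ of $\Pi$ in one block $\Rep(G)_\fs$. By Lemmas \ref{separated} and \ref{compact}, it is enough to embed $V$ in $S$.

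Fix a standard maximal parabolic subgroup $Q=MN$. Each $(\pi_i)_N$ has finite length, so there is a nonzero polynomial $h\in\BC[X]$ such that $\beta=h(a)$ annihilates $\Pi_{N^c}$. By Proposition \ref{noeigen}, $\beta$ is injective on $\Pi_N$. By exactness, it is injective on $W_N$ for every subrepresentation $W\subset V$. For $f\in\fz_\fs[X]$, we have
\begin{equation}\label{constant}
f(\beta)W_N=0\quad\Longrightarrow\quad f(0)W\subset S_Q.
\end{equation}
Indeed, the hypothesis gives $f(0)W_N\subset\beta W_N$. So the $G$-stable space $f(0)W$ maps to zero in $\Pi_{N^c}$. We draw two conclusions.
\begin{enumerate}[(a)]
\item \emph{There is a nonzero $z_Q\in\fz_\fs$ with $z_QV\subset S_Q$.} By Theorem \ref{Bernstein}(iii), some monic $f$ satisfies $f(\beta)V_N=0$. Since $\beta$ is injective, we may divide $f$ by a power of $X$ and assume that $f(0)\neq0$. Take $z_Q=f(0)$ and apply \eqref{constant}.
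\item \emph{Every nonzero subrepresentation $W\subset V$ meets $S_Q$.} Suppose that $W\cap S_Q=0$. Let $f$ be monic of least degree with $f(\beta)W_N=0$. By \eqref{constant}, $f(0)W=0$. In particular $f\neq1$, so $f=f(0)+Xf_1$ with $f_1$ monic. Then $\beta f_1(\beta)W_N=0$, hence $f_1(\beta)W_N=0$. This contradicts the choice of $f$.
\end{enumerate}

Put $z=\prod_Qz_Q$. This is a nonzero element of the domain $\fz_\fs$, and $zV\subset S$ by (a). Let $W$ be the kernel of $z$ on $V$. Every $G$-map $W\cap S\to C_c^\infty(G)$ lands in the $\fs$-component, which is torsion-free by Theorem \ref{Bernstein}(ii). So all these maps vanish, and Lemma \ref{compact} gives $W\cap S=0$. Applying (b) to the finitely many $Q$ in turn, we conclude that $W=0$. Thus $z$ embeds $V$ in $S$.
\end{proof}

\begin{cor}\label{sc}
Let $r$ be the split rank of $G$. The tensor product of any $n\geq rc$ nontrivial irreducible representations of $G$ is projective.
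\end{cor}
\begin{proof}
For $n=rc$, combine Proposition \ref{torsionless} with Lemma \ref{syzygy}. Further factors preserve projectivity by Lemma \ref{proj}(ii).
\end{proof}

\section{The general case}

Now let $G$ be any reductive group satisfying {\bf (I)}.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\widetilde G=G_1\times\cdots\times G_m$, and let $G'\subset G$ be the product of $Z$ and the image of $\widetilde G$. Since $F$ has characteristic zero, $G'$ is an open normal subgroup of finite index. So each $\pi_i|_{\widetilde G}$ is a finite direct sum of irreducible representations $\sigma_1\boxtimes\cdots\boxtimes\sigma_m$. The image of $G_j$ is normal in $G$ and does not act trivially on $\pi_i$, so it fixes no nonzero vector. Thus all the $\sigma_j$ are nontrivial.

Let $n_0(G)$ be the largest of the bounds that Corollary \ref{sc} gives for $G_1,\dots,G_m$, and let $n\geq n_0(G)$. The restriction of $\Pi=\pi_1\otimes\cdots\otimes\pi_n$ to $\widetilde G$ is a direct sum of external tensor products of projective representations. It is therefore projective, because $C_c^\infty(\widetilde G)=C_c^\infty(G_1)\boxtimes\cdots\boxtimes C_c^\infty(G_m)$. Pullback from $\Rep(G',\omega)$ to $\Rep(\widetilde G)$ is exact and fully faithful, so $\Pi$ is projective in $\Rep(G',\omega)$. Finally, $\Pi$ is a direct summand of $\ind_{G'}^G(\Pi|_{G'})$, so it is projective in $\Rep(G,\omega)$.
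\end{proof}

To identify this projective representation, we look for the regular representation among its subquotients. Fix a minimal parabolic subgroup $P=MU$. A strictly dominant cocharacter makes $U$ a graded unipotent group.

\begin{lem}\label{principal}
Let $V\in\Rep(G,\omega)$ be projective with $V_U\neq0$. Then $V$ has a quotient of the form $I_P^G\sigma$, with $\sigma$ an irreducible representation of $M$.
\end{lem}
\begin{proof}
The normalized Jacquet module $W$ of $V$ is nonzero. It is projective among the representations of $M$ on which $Z$ acts by $\omega$, because the right adjoint $I_P^G$ is exact. Let $M^1$ be the maximal compact subgroup of $M$. The restriction of $W$ to $ZM^1$ is semisimple, and $W$ is a direct summand of $\ind_{ZM^1}^MW$. So there is a nonzero map from $W$ to $\ind_{ZM^1}^M\rho$ for some irreducible $\rho$. Choose an irreducible representation $\sigma$ of $M$ that contains $\rho$. We obtain a nonzero map
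\[W\to\ind_{ZM^1}^M(\sigma|_{ZM^1})\cong\sigma\otimes\BC[M/ZM^1].\]
The target is the space of $\sigma$-valued regular functions on $X_0=\Hom(M/ZM^1,\BC^\times)$. By evaluation, $\Hom_M(W,\sigma\chi)\neq0$ for all $\chi$ in a nonempty Zariski open subset of $X_0$.

By generic irreducibility \cite[VI.8.5]{Ren10}, $I_P^G(\sigma\chi)$ is irreducible for all $\chi$ in a nonempty Zariski open subset $\Omega$ of $X=\Hom(M/M^1,\BC^\times)$. We may take $\Omega$ stable under twisting by unramified characters of $G$. These characters and the identity component of $X_0$ generate $X$. So $\Omega$ meets every component of $X_0$, and $\Omega\cap X_0$ is dense in $X_0$. By Frobenius reciprocity, there is a nonzero map $V\to I_P^G(\sigma\chi)$ for some $\chi\in\Omega$. This map is surjective.
\end{proof}

\begin{prop}\label{subquotient}
There is an integer $n_1(G)$ such that the tensor product of any $n_1(G)$ nowhere trivial irreducible representations has $R_\omega$ as a subquotient, where $\omega$ is its central character.
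\end{prop}
\begin{proof}
A product of $n_0(G)$ factors is projective over $U$, by Theorem \ref{thmA} and Lemma \ref{proj}(iii). By Proposition \ref{coinvariants}, a product of $c_1(U)n_0(G)$ factors has nonzero $U$-coinvariants. By Lemma \ref{principal}, it has a quotient $I_P^G\sigma$.

The intersection of all rational conjugates of $P$ is a normal algebraic subgroup of $G$ defined over $F$, since the rational points are Zariski dense. It lies in $M$, so by {\bf (I)} it contains the image of no $G_j$. Hence it is the center. By Noetherianity, there are $g_1,\dots,g_s\in G$ with $\bigcap_jg_j^{-1}Pg_j=Z$. Put $n_1(G)=s\,c_1(U)\,n_0(G)$.

A product of $n_1(G)$ factors then has a quotient $I_P^G\sigma_1\otimes\cdots\otimes I_P^G\sigma_s$. This is the space of sections of a nonzero equivariant vector bundle on $(P\bs G)^s$. The $G$-orbit of the point $(Pg_1,\dots,Pg_s)$ is locally closed, as the action is algebraic, and it is homeomorphic to $Z\bs G$. The compactly supported sections over this orbit form a subquotient \cite[\S\S1--2]{BZ76}. It is isomorphic to $\ind_Z^G(\sigma_1\otimes\cdots\otimes\sigma_s)$, which is a nonzero multiple of $R_\omega$.
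\end{proof}

We can now prove Theorem \ref{thmB}, in the following more precise form.

\begin{thm}
Let $n\geq n_0(G)+n_1(G)$, and let $\pi_1,\dots,\pi_n$ be nowhere trivial irreducible representations of $G$ whose central characters have product $\omega$. Then $\pi_1\otimes\cdots\otimes\pi_n\cong R_\omega^{\oplus\BN}$.
\end{thm}
\begin{proof}
Write the tensor product as $\Pi=V\otimes V'$, where $V'$ is the product of the last $n_1(G)$ factors. By Proposition \ref{subquotient}, there are subrepresentations $V_1\subset V_2\subset V'$ with $V_2/V_1\cong R_{\omega'}$, where $\omega'$ is the central character of $V'$. By Theorem \ref{thmA}, $V$ is projective. So, by Lemma \ref{proj}(ii), all graded pieces of the filtration
\[0\subset V\otimes V_1\subset V\otimes V_2\subset\Pi\]
are projective, and the filtration splits. Since $V$ has countably infinite dimension, the middle piece is isomorphic to $E=R_\omega^{\oplus\BN}$. As $E\cong E\oplus E$, we obtain $\Pi\cong\Pi\oplus E$.

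On the other hand, $\Pi$ is projective of countable dimension. By Lemma \ref{proj}(i), $E\cong\Pi\oplus C$ for some $C$. Eilenberg's swindle gives
\[E\cong(\Pi\oplus C)^{\oplus\BN}\cong\Pi\oplus(\Pi\oplus C)^{\oplus\BN}\cong\Pi\oplus E.\]
Hence $\Pi\cong E$.
\end{proof}

\end{document}
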